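# Reflection and Transmission at an Integrable Line of Defect with Internal States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the Reflection-Transmission equations for a non-diagonal bulk $S$-matrix and a defect with arbitrary internal states, without assuming that the defect amplitudes commute or are invertible. For a unitary, crossing symmetric and regular $S$-matrix we prove that a particle which can be both reflected and transmitted is free, provided the time delay at the defect is bounded and continuous. If the amplitudes are meromorphic, an irreducible defect can only permute the interacting sectors of the theory. The condition on the time delay cannot be dropped: with infinitely many internal states we construct unitary solutions with both reflection and transmission for the sinh-Gordon, repulsive sine-Gordon and $O(N)$ sigma models.

## 1. Introduction

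Away from criticality, a two-dimensional integrable model is specified by the factorized scattering of its massive excitations [1]. The same description applies in the presence of a boundary [2–4]. Delfino, Mussardo and Simonetti extended it to a line of defect, where factorization leads to the Reflection-Transmission (RT) equations [5]. They showed that a diagonal bulk theory admits simultaneous reflection and transmission only if $S=\pm1$, and asked whether a non-diagonal one could do better. Much of the later work has therefore concerned purely transmitting defects (see for instance [6,7]).

The closest answer is due to Castro-Alvaredo, Fring and Göhmann [8], who concluded that $S$ must be independent of the rapidity. Their argument cancels the transmission matrix from the equations, and so treats it as invertible. It also requires the reflection and transmission amplitudes to commute as operators on the states of the defect. They left the non-commuting case open, and it remains the stated exception in the recent account [9]. The interacting solutions of [10] belong to a different setting, in which either Lorentz invariance is given up in the bulk or particles on opposite sides of the defect scatter off each other.

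In this letter we remove both assumptions of [8]. We first show that each amplitude of an irreducible defect is a multiple of a unitary operator. By scattering large groups of particles we then prove that only free particles can be partially reflected when the time delay is bounded (Theorem 1), and we find the general structure of a meromorphic defect or junction (Theorem 2). Finally, we show that without the bound the RT equations do have solutions with interacting non-diagonal $S$-matrices (Theorem 3).

## 2. Reflection-Transmission Equations

We fold the plane along the defect [11], so that its two sides become two half-lines, which we call *legs*. Any finite number of legs is allowed, and they may carry different theories.

Let $V$ be the finite-dimensional space of particle labels on all the legs. The operator $S_{12}(\beta_1-\beta_2)$ on $V\otimes V$ describes particle 1 overtaking particle 2, each tensor factor following its own rapidity. Within a leg it is the bulk $S$-matrix (its mirror image on the folded side), and between different legs it is the identity. We denote by $P$ the exchange of the two factors and put $S_{21}=PS_{12}P$.

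The states of the defect form a Hilbert space $W$ of any dimension, and its amplitudes form an operator $K(\beta)$ on $V\otimes W$. For two legs,

$$K=\begin{pmatrix}R&\tilde T\\ T&\tilde R\end{pmatrix},\tag{2.1}$$

where the tilde refers to incidence from the right. For all real rapidities, unitarity and factorization require

$$K(\beta)^\dagger=K(-\beta)=K(\beta)^{-1},\tag{2.2}$$

$$K_2(\beta_2)S_{21}(\beta_1+\beta_2)K_1(\beta_1)S_{12}(\beta_1-\beta_2)=S_{21}(\beta_1-\beta_2)K_1(\beta_1)S_{12}(\beta_1+\beta_2)K_2(\beta_2).\tag{2.3}$$

The blocks of (2.3) are the RT equations of [5,8]. For example, if both particles come from the left and only the second is transmitted,

$$T_2(\beta_2)\,S_{21}(\beta_1+\beta_2)\,R_1(\beta_1)\,S_{12}(\beta_1-\beta_2)=R_1(\beta_1)\,T_2(\beta_2).\tag{2.4}$$

In the bulk we assume the following.

* **(B1)** $S$ is meromorphic in the complex plane and unitary for real $\beta$. It obeys $S_{12}(\beta)S_{21}(-\beta)=1$ and the Yang-Baxter equation. The space $V$ is an orthogonal sum of multiplets $V_a$ of dimension $d_a$, each lying on one leg, and $S$ restricts to an operator $S^{ab}$ on every $V_a\otimes V_b$.
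* **(B2)** Regularity: $S^{aa}(0)=\pm P$.
* **(B3)** Crossing: $S^{ab}(\beta+i\pi)^{t}$ is unitary for real $\beta$, where $t$ is transposition in the first factor.

Condition (B3) is all we need of crossing symmetry, which identifies that matrix with $S^{b\bar a}(-\beta)$. The three conditions hold for the diagonal theories, where each particle is a multiplet, and for non-diagonal ones such as the sine-Gordon and $O(N)$ sigma models [1]. Neither parity invariance nor any high-energy behaviour is assumed.

On the defect we consider two conditions, the second of which implies the first.

* **(D1)** $K(\beta)$ is continuously differentiable in operator norm on the real axis. In particular the time delay, proportional to $-iK^\dagger\partial_\beta K$, is a bounded operator.
* **(D2)** $K(\beta)$ is meromorphic in operator norm in the complex plane.

For finite-dimensional $W$, (D2) is just the usual analyticity of the amplitudes. No crossing relation for $K$ will be used.

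The defect is *irreducible* if the only operators on $W$ commuting with all $K(\beta)$ are scalars. For finite-dimensional $W$, every defect is an orthogonal sum of irreducible ones. In general the entries of $K$ generate a $C^*$-algebra. Each of its irreducible representations inherits the conditions above, and an identity valid in all of them is valid in the algebra. We therefore take the defect to be irreducible in Sections 3–5.

## 3. Transition Probabilities

Let $K^{a'a}$ be the block of $K$ leading from $V_a\otimes W$ to $V_{a'}\otimes W$, and put $A=K^{a'a}(\beta_1)$, $B=K^{b'b}(\beta_2)$. Since $S$ preserves the multiplets, (2.3) gives

$$B_2\,\mathcal A=\mathcal A'B_2,\tag{3.1}$$

where

$$\mathcal A=S_{21}(\beta_1+\beta_2)A_1S_{12}(\beta_1-\beta_2),\qquad \mathcal A'=S_{21}(\beta_1-\beta_2)A_1S_{12}(\beta_1+\beta_2).$$

The same equation for the block $A^\dagger=K^{aa'}(-\beta_1)$ reads $B_2\mathcal A^\dagger=\mathcal A'^\dagger B_2$. Hence

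$$B_2\,\mathcal A^\dagger\mathcal A=\mathcal A'^\dagger\mathcal A'\,B_2,\qquad B_2\,\mathcal A\mathcal A^\dagger=\mathcal A'\mathcal A'^\dagger B_2.\tag{3.2}$$

Now take $\beta_1=\beta_2=\beta$ and $B=A$. Write $X=A^\dagger A$, $Y=AA^\dagger$ and $\Sigma=S^{aa'}_{12}(2\beta)$. Using (B2), and exchanging the labels 1 and 2 in the second equation, we find

$$A_2X_2=\Sigma^{-1}X_1\Sigma\,A_2,\qquad A_1\,\Sigma Y_2\Sigma^{-1}=Y_1A_1 .$$

Multiply the first by $A_2^\dagger$ on the right and the second by $A_1^\dagger$ on the left. With $\hat X=\Sigma^{-1}X_1\Sigma$, they become

$$Y_2^2=\hat XY_2=\hat X^2\qquad\text{on }V_a\otimes V_{a'}\otimes W .$$

Positive square roots are unique, so $\hat X=Y_2$, i.e. $X_1\Sigma=\Sigma Y_2$.

Let $x$ and $y$ be the matrix elements of $X$ and $Y$ between two given vectors of $W$. Transposing $x_1\Sigma=\Sigma y_2$ in the first factor gives

$$\Sigma^t\,(x^t\otimes 1-1\otimes y)=0 .$$

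By (B3), the meromorphic matrix $\Sigma^t$ is invertible except at isolated points, so $x$ and $y$ are the same scalar. Thus $X=1\otimes p$ and $Y=1\otimes p$ for an operator $p$ on $W$, and by continuity this holds for all real $\beta$.

The first of (3.2), for arbitrary $B$ and $\beta_2$, now says that $p$ commutes with every block of $K$. By irreducibility it is a number:

$$K^{a'a}(\beta)^\dagger K^{a'a}(\beta)=p_{a'a}(\beta)\,1,\qquad K^{a'a}(\beta)K^{a'a}(\beta)^\dagger=p_{a'a}(\beta)\,1 .\tag{3.3}$$

Each block is therefore zero or a multiple of a unitary operator. We call the channel $a\to a'$ *open* if $p_{a'a}$ does not vanish identically. By (2.2), every multiplet has an open channel, and $a\to a'$ is open if and only if $a'\to a$ is.

## 4. Defects with Bounded Time Delay

We say that $a$ and $b$ are *decoupled* if $S^{ab}$, or equivalently $S^{ba}$, is independent of the rapidity. Otherwise they *interact*. A multiplet is *free* if it is decoupled from all multiplets, itself included. Assume (D1), and suppose that

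$$a\to a'\ \text{ and }\ b\to b'\ \text{ are open, and } b' \text{ is decoupled from } a,\ a' \text{ and } b.\tag{4.1}$$

This happens, for instance, when $a$ and $b$ lie on the same leg, $a$ is reflected and $b$ is transmitted.

Equation (3.1) extends from single particles to groups by the usual fusion procedure [2,12]. The particles of a group reach the defect one after another, each crossing those which have already left it. For two particles the amplitude is $A_0S_{01}(\beta_0+\beta_1)A_1$. One moves $B_2$ through it by applying the Yang-Baxter equation, then (3.1) twice, then the Yang-Baxter equation again. Since (3.1) is symmetric in the two particles, induction covers any two groups.

Take $m$ particles of rapidity $u$ in the channel $a\to a'$ and $n$ particles of rapidity $\theta$ in the channel $b\to b'$. Their amplitudes $\mathbf A$ and $\mathbf B$ satisfy

$$\mathbf B(\theta)\,\mathbf S^{ba'}(u+\theta)\,\mathbf A(u)\,\mathbf S^{ab}(u-\theta)=C'\,\mathbf A(u)\,C\,\mathbf B(\theta).\tag{4.2}$$

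Each $\mathbf S$ is a product of $mn$ two-body matrices. The products $C$ and $C'$ involve $b'$, so by (4.1) they are constant unitaries.

Restrict $u$ and $\theta$ to intervals where the two probabilities are positive. By (3.3) we may normalize all blocks to be unitary, which leaves (4.2) unchanged. The operator $\mathbf A$ contains $m$ blocks and $m(m-1)/2$ matrices $S^{aa'}(2u)$, so $\|\partial_u\mathbf A\|\le c\,m^2$. In $\mathbf B$ the matrices $S^{bb'}$ are constant, so $\|\partial_\theta\mathbf B\|\le c\,n$. Here $c$ is independent of $m$ and $n$.

Solve (4.2) for $\mathbf S^{ab}$ and apply $\partial_u-\partial_\theta$, which annihilates $\mathbf S^{ba'}(u+\theta)$. As all factors are unitary,

$$\|\partial_v\mathbf S^{ab}(v)\|\le c\,(m^2+n),\qquad v=u-\theta .\tag{4.3}$$

On the other hand, the normalized trace of $(\mathbf S^{ab})^{-1}\partial_v\mathbf S^{ab}$ receives the same contribution from each of the $mn$ factors. Therefore

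$$\frac{mn}{d_ad_b}\,\bigl|\partial_v\log\det S^{ab}(v)\bigr|\le c\,(m^2+n).$$

Putting $n=m^2$ and letting $m\to\infty$, we obtain, first on an interval and then by analyticity everywhere,

$$\det S^{ab}=\text{const}.\tag{4.4}$$

If $d_a=1$ or $d_b=1$ we can say more. The Yang-Baxter equation with two copies of the singlet shows that the unitary matrices $S^{ab}(v)$ commute, so they have constant eigenvectors. If $s(v)$ is an eigenvalue, $\mathbf S^{ab}$ has the eigenvalue $s^{mn}$ on a constant vector, and (4.3) gives $mn|\partial_v s|\le c(m^2+n)$. Thus

$$S^{ab}=\text{const}\qquad\text{if } d_a=1 \text{ or } d_b=1.\tag{4.5}$$

We now combine (4.4) with crossing. On the line $\operatorname{Im}\beta=\pi$, the matrix $S^{ab}$ has the entries of a unitary matrix in a different order, so its squared singular values have mean 1. By (4.4) their product is also 1. The arithmetic and geometric means coincide, hence all singular values equal 1 and $S^{ab}$ is unitary on this line.

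Two meromorphic identities follow. Unitarity on the two lines continues to $S^{ab}(\bar\beta)^\dagger S^{ab}(\beta)=1$ and $S^{ab}(\bar\beta+2\pi i)^\dagger S^{ab}(\beta)=1$, whence

$$S^{ab}(\beta+2\pi i)=S^{ab}(\beta).\tag{4.6}$$

Moreover, since both $S^{ab}$ and $(S^{ab})^t$ are unitary on $\operatorname{Im}\beta=\pi$, we have there, and hence everywhere,

$$(S^{ab})^t\,\bigl((S^{ab})^{-1}\bigr)^t=1.\tag{4.7}$$

For $a=b$ and $\beta=0$ this reads $(P^t)^2=1$. As $P^t$ has rank one, a constant $\det S^{bb}$ forces $d_b=1$ and $S^{bb}=\pm1$.

Suppose now that $b$ has open channels into two different legs. One of these is not the leg of $b$, so (4.1) holds with $a=b$. Hence $d_b=1$ and $S^{bb}=\pm1$.

Let $a$ be any other multiplet on the leg of $b$, with an open channel $a\to a'$. Choose an open channel $b\to b'$ which does not end on the leg of $a'$. At least one of $a'$, $b'$ has left the original leg, so (4.1) holds, possibly with $a$ and $b$ interchanged. By (4.5), $S^{ab}$ is constant. We have proved:

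**Theorem 1.** *Assume (B1)–(B3), and let $K$ be an irreducible solution of (2.2), (2.3) satisfying (D1). A multiplet with open channels into two different legs, in particular one which can be both reflected and transmitted, is a single free particle with $S^{bb}=\pm1$.*

## 5. Defects with Meromorphic Amplitudes

Theorem 1 still allows a totally reflected multiplet to interact with a totally transmitted one. We now assume (D2) and show that (4.1) makes $S^{ab}$ constant for all $d_a$ and $d_b$.

Fix real numbers $y_1,\dots,y_k$ and define on $V_a\otimes V_b^{\otimes k}$

$$L(z)=S^{ab}_{0k}(z-y_k)\cdots S^{ab}_{01}(z-y_1).$$

In the fused equation take $m=1$, and let the second group consist of $n$ copies of a string with rapidities $\theta+y_1,\dots,\theta+y_k$. For real $\theta$ outside a discrete set, $\mathbf B$ can be normalized to be unitary, and

$$N_n(u+\theta)\,A(u)\,M_n(u-\theta)=\mathbf B^{-1}C'A(u)\,C\,\mathbf B .\tag{5.1}$$

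Here $A=K^{a'a}$, the matrix $M_n$ is the product of $n$ copies of $L$ sharing the space $V_a$, and $N_n$ is the corresponding product of matrices $S^{ba'}$.

Since $\mathbf B$, $C$ and $C'$ do not depend on $u$, (5.1) continues to complex $u$. By the continuation of (3.3), $A(u)$ has the inverse $K^{aa'}(-u)/p_{a'a}(u)$ outside a discrete set. With $\kappa=\|A(u)\|\,\|A(u)^{-1}\|$, which is independent of $n$, we get

$$\kappa^{-1}\|N_n(u+\theta)^{-1}\|\le\|M_n(u-\theta)\|\le\kappa\,\|N_n(u+\theta)^{-1}\| .\tag{5.2}$$

Away from the poles of the factors of $L$, define

$$\gamma(z)=\limsup_{n\to\infty}\|M_n(z)\|^{1/n}\le\|L(z)\| .$$

Let $z$ and $z'$ have the same imaginary part, and let $w$ lie on the same horizontal line. For all but countably many $w$ we can use (5.2) with $u=(w+z)/2$, $\theta=(w-z)/2$, and likewise for $z'$. Both $\gamma(z)$ and $\gamma(z')$ then equal $\limsup\|N_n(w)^{-1}\|^{1/n}$. So $\gamma$ depends only on $\operatorname{Im}z$. By (4.6), $\|L\|$ is bounded by a constant $\Lambda$ on a vertical line free of poles. Hence $\gamma\le\Lambda$ everywhere.

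For unit vectors $\xi,\xi'\in V_b^{\otimes k}$, consider the matrix $\ell(z)=\langle\xi|L(z)|\xi'\rangle$ on $V_a$. Since

$$\ell(z)^n=\langle\xi^{\otimes n}|M_n(z)|\xi'^{\otimes n}\rangle,$$

its eigenvalues have modulus at most $\Lambda$. The meromorphic function $\operatorname{tr}\ell(z)$ is bounded, and by Liouville's theorem it is constant.

Write $S=S^{ab}$. For real $v,v'$ and any integer $j\ge0$, the quantity $\operatorname{tr}[S(z+v)^jS(z+v')]$ is a finite sum of such traces, so it is independent of $z$. Taking $v=v'$ shows that the characteristic polynomial of $S$ is constant. Thus $S(v)^\dagger=S(v)^{-1}$ is a fixed polynomial in $S(v)$, and the scalar product $\operatorname{tr}[S(v)^\dagger S(v')]$ depends only on $v-v'$.

For real $z$, the maps $S(v)\mapsto S(v+z)$ therefore define a continuous unitary group on the finite-dimensional span of the matrices $S(v)$. Diagonalizing it gives a finite sum

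$$S(v)=\sum_\omega e^{i\omega v}S_\omega,\qquad\omega\ \text{real}.$$

The periodicity (4.6) leaves only $\omega=0$. Hence (4.1) implies that $a$ and $b$ are decoupled.

To draw the consequences, join two multiplets when they interact. We call *sectors* the connected components of the resulting graph, with the free particles left out. Each sector lies on one leg.

Let $a$ and $b$ interact, with $a=b$ allowed, and let $a\to a'$ and $b\to b'$ be open. If $a'$ or $b'$ were free, (4.1) would hold, possibly after interchanging $a$ and $b$. The same is true if they lay in different sectors, since one of these would differ from the sector of $a$ and $b$. So $a'$ and $b'$ lie in the same sector. By connectedness, all open channels from a sector $\alpha$ end in a single sector $\alpha^*$. Since open channels can be reversed, $\alpha^{**}=\alpha$, and no free particle can enter a sector. We conclude:

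**Theorem 2.** *Assume (B1)–(B3), and let $K$ be an irreducible solution of (2.2), (2.3) satisfying (D2). There is an involution $\alpha\mapsto\alpha^*$ of the sectors such that $K(\beta)$ sends the particles of $\alpha$ into $\alpha^*$ with probability one, for all real $\beta$. Free particles are sent to free particles.*

In particular, suppose each side of a line of defect consists of a single sector, as in the interacting sine-Gordon or $O(N)$ models. Then every defect satisfying (D2), irreducible or not, is the orthogonal sum of a purely reflecting and a purely transmitting one.

If one does assume invertible amplitudes, as in [8], regularity is unnecessary for finite-dimensional $W$. Treat each side as one multiplet obeying (B1) and (B3), and let $R$ and $T$ be meromorphic and generically invertible. The determinant of (2.4) is

$$[\det S(\beta_1+\beta_2)\det S(\beta_1-\beta_2)]^{\dim W}=1,$$

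which gives (4.4) and hence (4.6) for the left side. In (5.1), the invertible operator $\mathbf B$ intertwines two families which pass to their adjoints under $u\to-u$. It may therefore be replaced by the unitary $\mathbf B(\mathbf B^\dagger\mathbf B)^{-1/2}$. The argument following (5.1) then shows that $S$ is constant on that side, again with no commutativity assumption.

## 6. Interacting Models with a Semi-Transparent Defect

We now drop (D1). Let both sides carry the same parity invariant theory, with label space $V_0$. Suppose that it conserves a charge $Q$ whose eigenvalues are non-negative integers and whose kernel in $V_0$ is spanned by a unit vector $e$. Then

$$S(\beta)\,e\otimes e=\epsilon\,e^{i\delta(\beta)}\,e\otimes e,$$

with $\epsilon=\pm1$ and $\delta$ real, smooth and odd. Put $\bar S=\epsilon e^{-i\delta}S$, and let $G(\beta)=\langle e|\bar S(\beta)|e\rangle$, the matrix element being taken in the second factor. The matrix $G$ fixes $e$ and commutes with $Q$. We require

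$$\nu(\beta)\equiv\|G(\beta)|_{e^\perp}\|<1\qquad\text{for every real }\beta .\tag{6.1}$$

The condition is empty for a one-particle theory such as sinh-Gordon. The amplitudes of [1] give two non-diagonal examples.

* In the repulsive sine-Gordon model, let $e$ be the soliton and let $Q$ count antisolitons. Then $\nu$ is the modulus of the ratio of the soliton-antisoliton transmission amplitude to the soliton-soliton amplitude. With $0<\lambda<1$,
$$\nu^2=\frac{\sinh^2\lambda\beta}{\sinh^2\lambda\beta+\sin^2\lambda\pi}<1 .$$
* In the $O(N)$ sigma model with $N\ge3$, let $e=(1,i,0,\dots,0)/\sqrt2$, and let $Q$ be 2 on $\bar e$ and 1 on the remaining directions. With $\lambda=2\pi/(N-2)$, the squared singular values of $G$ on $e^\perp$ are
$$\frac{\beta^2}{\beta^2+\lambda^2}<1,\qquad\frac{\beta^2\,[\beta^2+(\pi-\lambda)^2]}{(\beta^2+\lambda^2)(\beta^2+\pi^2)}<1 .$$

Our aim is to realize the bulk exchange relation by *unitary* operators. The construction adapts the half-infinite lines of [13] and the free-field realization of [14]. The unitarity proved below is an instance of asymptotic completeness in the sense of [15].

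Let $F_n=V_0^{\otimes n}\otimes e\otimes e\otimes\cdots$, and let $F$ be the completion of $\bigcup_nF_n$. It describes a half-infinite chain of particles at rest. With $J_n(\beta)=\bar S_{0n}(\beta)\cdots\bar S_{01}(\beta)$, define

$$\Psi(\beta)\,\psi=J_n(\beta)^{-1}(e\otimes\psi),\qquad\psi\in F_n .\tag{6.2}$$

This does not depend on $n$, because $\bar S$ fixes $e\otimes e$. It extends to a strongly continuous family of isometries from $F$ to $V_0\otimes F$.

These isometries are onto. Take a unit vector $\phi\in V_0\otimes F_{n_0}$. For $n\ge n_0$, its squared distance from $\Psi F_n$ is the probability $w_n$ that particle 0 is not in the state $e$ in $J_n\phi$. The next collision takes site $n+1$ out of the state $e$ with probability

$$1-\|G_0J_n\phi\|^2\ge(1-\nu^2)\,w_n,$$

and later collisions do not touch that site. Each such site carries charge at least 1, while the mean total charge is finite and conserved. Hence $\sum_n w_n<\infty$, so $w_n\to0$ and $\phi$ lies in the closed range of $\Psi$. Such vectors are dense, and $\Psi(\beta)$ is unitary.

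Let $\Psi_j$ create the tensor factor $j$. The Yang-Baxter equation gives $\bar S_{12}J_n^{(1)}J_n^{(2)}=J_n^{(2)}J_n^{(1)}\bar S_{12}$. Inverting the $J$'s and acting on $e\otimes e\otimes\psi$, we get

$$\bar S_{12}(\beta_1-\beta_2)\,\Psi_2(\beta_2)\Psi_1(\beta_1)=\Psi_1(\beta_1)\Psi_2(\beta_2).\tag{6.3}$$

It remains to account for the phase $\delta$. On the bosonic Fock space over $\mathbb C\oplus L^2(\mathbb R)$, the Weyl operators $\Omega(f)$ are unitary, depend strongly continuously on $f$, and obey $\Omega(f)\Omega(f')=e^{-i\operatorname{Im}\langle f,f'\rangle}\Omega(f')\Omega(f)$. Choose a continuous $\rho(x)>0$ such that $\rho(x)\max_{|y|\le2|x|}|\delta'(y)|$ is square integrable, and set

$$g(\beta)=\bigl(1,\ \mathbf 1_\beta(x)/\rho(x)\bigr),\qquad h(\beta)=\bigl(\delta(-\beta),\ \rho(x)\,\delta'(x-\beta)\bigr).$$

Here $\mathbf 1_\beta$ is $\operatorname{sgn}\beta$ times the indicator of the interval between 0 and $\beta$. These real vectors are continuous in $\beta$, and $\langle g(\beta_1),h(\beta_2)\rangle=\delta(\beta_1-\beta_2)$. Since $\delta$ is odd, $U(\beta)=\Omega\bigl((g-ih)/\sqrt2\bigr)$ satisfies

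$$U(\beta_1)U(\beta_2)=e^{i\delta(\beta_1-\beta_2)}\,U(\beta_2)U(\beta_1).\tag{6.4}$$

Let $H$ be the tensor product of $F$ and the Fock space, and take $W=H\otimes H$, with one factor for each leg. Define a unitary $Z(\beta):\mathbb C^2\otimes W\to V\otimes W$, where $\mathbb C^2$ labels the legs, by applying $\Psi(\beta)\otimes U(\beta)$ to the factor of the given leg. From (6.3) and (6.4),

$$S_{12}(\beta_1-\beta_2)\,Z_2(\beta_2)Z_1(\beta_1)=Z_1(\beta_1)Z_2(\beta_2)\,\eta ,\tag{6.5}$$

where $\eta$ is diagonal, with entry $\epsilon^{1+i+j}$ for legs $i,j\in\{0,1\}$. For any continuous $2\times2$ matrix $k(\beta)$ satisfying (2.2), put

$$K(\beta)=Z(-\beta)\,k(\beta)\,Z(\beta)^{-1}.\tag{6.6}$$

This operator satisfies (2.2). To check (2.3), multiply it on the right by $Z_2(\beta_2)Z_1(\beta_1)$, and use (6.5) and (6.6) twice on each side. The two sides become

$$Z_2(-\beta_2)Z_1(-\beta_1)\;k_2\,\eta k_1\eta\qquad\text{and}\qquad Z_2(-\beta_2)Z_1(-\beta_1)\;\eta k_1\eta\,k_2 .$$

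The matrix $\eta k_1\eta$ is $k_1$ with its off-diagonal entries multiplied by $\epsilon$. It acts on the first factor only and commutes with $k_2$, so the two sides agree. Hence:

**Theorem 3.** *For a theory satisfying (6.1), in particular the sinh-Gordon, repulsive sine-Gordon and $O(N)$ sigma models, (6.6) is a strongly continuous unitary solution of all the RT equations on a separable space $W$. Its reflection and transmission probabilities are those of $k(\beta)$, in every state of the particle and of the defect.*

One may take for the diagonal and off-diagonal entries of $k$ the Ising amplitudes of [5],

$$r(\beta)=\frac{i\sin\chi\cosh\beta}{\sinh\beta-i\sin\chi},\qquad t(\beta)=\frac{\cos\chi\sinh\beta}{\sinh\beta-i\sin\chi},\qquad 0<\chi<\frac\pi2 .$$

Since $R^\dagger R=|r|^2$ and $T^\dagger T=|t|^2$ are scalars, no decomposition of $W$ separates reflection from transmission. For the three models named, Theorem 1 shows that these solutions violate (D1).

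The mechanism is explicit for $S=-e^{i\tau\sinh\beta}$, the $T\bar T$ deformation of the Ising model (see [16] for such deformations of defects without internal states). Here (6.4) is solved by one canonical pair, $[q,\Pi]=i$, with $U=\exp i(q\sinh\beta-\tau\Pi\cosh\beta)$. The sum of the coordinates $q$ of the two legs commutes with $K$ and can be set to zero. What remains acts on $L^2(\mathbb R)$:

$$R=r(\beta)\,e^{\frac{i\tau}{2}\sinh2\beta}\,e^{-2iq\sinh\beta},\qquad T=t(\beta)\,e^{i\tau\Pi\cosh\beta},\tag{6.7}$$

with $\tilde R$ and $\tilde T$ obtained by reversing the signs of $q$ and $\Pi$. The variable $q$ plays the role of the position of the defect. Each transmitted particle shifts it in proportion to its energy, and the delay of a reflected particle is unbounded.

These amplitudes also satisfy the crossing relations $R(\beta)=S(2\beta)R(i\pi-\beta)$ and $\tilde T(\beta)=T(i\pi-\beta)$. Crossing at the defect therefore cannot replace (D1) in Theorem 1.

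## 7. Conclusion

For a unitary, crossing symmetric and regular bulk $S$-matrix, the question raised in [5] is decided by the time delay at the defect. Under (D1), which covers the usual analytic amplitudes with finitely many internal states, neither non-diagonal scattering nor non-commuting amplitudes allow an interacting particle to be partially reflected. Under (D2), an irreducible defect or junction sends each interacting sector entirely into one sector. Without (D1), non-commuting solutions of the kind sought in [8] exist, for non-diagonal theories and also for the diagonal ones which were thought to exclude them.

We have not treated kinks with restricted vacuum labels. Apart from the example (6.7), we do not claim crossing symmetry for the solutions (6.6), and we have not derived any of them from a local defect action.
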